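# Radiating rotating charged black hole in $f(R)$ gravity without constant curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain an exact radiating, rotating and charged black hole of metric $f(R)$ gravity whose scalar curvature is not constant. It solves the power-law theory $R+f(R)\propto|R|^N$ with a Maxwell field and charged null dust, and contains a rotation parameter and a free holomorphic function of a complex advanced time. The spacetime is globally hyperbolic and smooth on the axis, and the dust density is positive everywhere for an explicit range of parameters. We locate the timelike limit surface and, at late times, the apparent and event horizons. We also prove that such solutions are exceptional. For generic $f$, a twisting shear-free algebraically special solution with aligned sources has constant curvature, unless it has no Coulomb field or is of Taub–NUT form.

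## I. Introduction

Metric $f(R)$ gravity adds one scalar degree of freedom to general relativity (GR) [1]. Imposing $R=R_0$ freezes this scalar and leaves Einstein's equations with a cosmological constant. The Kerr–Newman black holes (BHs) of $f(R)$ gravity arise in this way [2].

Ghosh, Maharaj and Papnoi [3] used the Newman–Janis transformation [4] to propose a radiating version, again with $R=R_0$ imposed. Their result has two limitations. The scalar degree of freedom plays no part in it. Moreover, for zero charge and $R_0=0$ their construction gives the Kerr–Vaidya metric, whose source is not null dust and violates the null energy condition [5]. Twisting null dust solutions of GR, such as Kramer's, are reviewed in [6], but they too have constant curvature.

The exact solutions known to us with non-constant $R$, or with the equivalent scalar field, lack either rotation or radiation. Those of Clifton and Barrow [7] are spherical, and the scalar collapse and Robinson–Trautman solutions [8] have no twist. The rotating solutions of Anabalón and Maeda, and of Anabalón [9], are stationary. So are the metrics produced by the Newman–Janis algorithm in [10], and that algorithm is not reliable outside GR [11]. Recently Esmer and Türkmen [12] found that a Kerr–Schild ansatz forces constant curvature in quadratic $f(R)$ gravity.

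The aim of this paper is to remove both limitations of [3]. To our knowledge, the solution given here is the first exact $f(R)$ BH that combines rotation, null radiation and non-constant curvature.

Section II collects the field equations. The solution is stated and verified in Section III. Its singularity and physical parameters are treated in Section IV and its horizons in Section V, and Section VI concludes. The appendix proves the constant-curvature theorem for generic $f$. We set $G=c=1$, so these letters are free for other uses, and take the signature $(-,+,+,+)$.

## II. Basic equations of metric $f(R)$ gravity

Write $\mathcal L=R+f(R)$ and $\Omega=\mathcal L'(R)$, and assume $\Omega>0$ and $\mathcal L''\neq0$. The field equations are

$$\Omega R_{ab}-\tfrac12\mathcal L g_{ab}+(g_{ab}\nabla^2-\nabla_a\nabla_b)\Omega=8\pi T_{ab},\tag{1}$$

$$T_{ab}=\varrho\,k_ak_b+\frac1{4\pi}\Big(F_{ac}F_b{}^c-\tfrac14g_{ab}F_{cd}F^{cd}\Big),\tag{2}$$

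with $k$ null. As in the Bonnor–Vaidya solution and its dyonic extension [13], the dust may carry electric and magnetic charge. Both currents must be parallel to $k$.

Define

$$\tilde g=\Omega g,\qquad \chi=\tfrac{\sqrt3}{2}\ln\Omega,\qquad U(\chi)=\frac{R\Omega-\mathcal L}{4\Omega^2}.$$

Then (1) is equivalent to the Einstein-frame system [1]

$$\tilde R_{ab}=2\chi_{,a}\chi_{,b}+2U\tilde g_{ab}+8\pi T_{ab}/\Omega,\qquad \tilde\nabla^2\chi=U_\chi .\tag{3}$$

In particular, for a solution of (3) the scalar curvature of $g$ is the solution of $\mathcal L'(R)=\Omega$.

We use a null tetrad $(l,n,m,\bar m)$ of $\tilde g$ with $l_a=k_a$, directional derivatives $(D,\Delta,\delta,\bar\delta)$, and $\Lambda=\tilde R/24$. Signs are those of [6, Ch. 7], and NP(a)–NP(r) denote Eqs. (4.2a–r) of Newman and Penrose [14]. The Maxwell field is aligned with $k$, so $\varphi_0=0$.

Suppose that $l=\partial_r$ is affinely parametrized and geodesic, that $\chi=\chi(r)$, and that $\delta r=0$. Put $H=\Delta r$ and $\Gamma=\mathrm{Re}(\rho H-\mu)$. Then (3) becomes

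$$\Phi_{00}=\chi_r^2,\qquad\Phi_{01}=\Phi_{02}=0,\tag{4a}$$

$$\Phi_{11}=\tfrac12H\chi_r^2+2|\varphi_1|^2,\qquad \Phi_{11}+3\Lambda=U+2|\varphi_1|^2,\tag{4b}$$

$$\Phi_{21}=2\varphi_2\bar\varphi_1,\tag{4c}$$

$$\Phi_{22}=H^2\chi_r^2+2|\varphi_2|^2+4\pi\varrho/\Omega,\tag{4d}$$

$$2(\Gamma-DH)\chi_r-2H\chi_{rr}=U_\chi .\tag{4e}$$

## III. Radiating rotating $f(R)$ BH via a complex shift

We place a Kerr–Schild term on a conformally flat background and let the charge depend holomorphically on a complex time. These devices come from GR [4, 15].

Let $(1-\sqrt3)/2<N<(1+\sqrt3)/2$ with $N\ne0,1$, and put

$$p=(1+2N-2N^2)^{-1/2},\qquad b=(2-N)p,\qquad R_*=12N(1-N)p^2 .$$

Then $b^2-1=3(b-p)^2$, so $b>1$. The theory is

$$R+f(R)=\frac{R_*}{N}\Big(\frac R{R_*}\Big)^N .\tag{5}$$

The magnitude of the coupling in (5) only fixes the unit of length.

Take coordinates $(v,x,\theta,\phi)$ on $\mathbb R^2\times S^2$ and a rotation parameter $a=\tan y_0$ with $0\le a<1$. Define

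$$y=\arctan(a\cos\theta),\qquad w=v+iy,$$

$$k=dv-\frac{a\sin^2\theta\,d\phi}{1+a^2\cos^2\theta},\qquad h=\frac{(1+a^2)(d\theta^2+\sin^2\theta\,d\phi^2)}{1+a^2\cos^2\theta}.$$

Let $\mathrm{vol}$ be the area form of $h$, and let $q(w)\not\equiv0$ be holomorphic near the strip $|\mathrm{Im}\,w|\le y_0$. We abbreviate

$$C=\cos2y,\qquad S=\sin2y,\qquad C_0=\cos2y_0,\qquad z=C_0/C,$$

$$t=\tanh(x-w),\qquad s=\mathrm{Re}\,t,\qquad \Sigma=|\cosh(x-w)|^2,$$

$$G=|q|^2/C,\qquad B=q\,(t+iS/C),\qquad c=q'/q .$$

Note that $0<C_0\le C\le1$. A subscript $w$ denotes $\frac12(\partial_v-i\partial_y)$.

**Theorem 1.** *The metric*

$$ds^2=e^{2px}\Big[2k\,dx-(1-E)\,k^2+\Sigma\,h\Big],\qquad E=\frac{G\,e^{-2bx}}{\Sigma},\tag{6}$$

*and the Maxwell field $F=\mathrm{Re}\,\mathcal F$, where*

$$\mathcal F=\frac{q\,(dx\wedge k+i\Sigma\,\mathrm{vol})}{\cosh^2(x-w)}+B_w\,dw\wedge k,\tag{7}$$

*solve (1) and (2) in the theory (5). The scalar curvature is*

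$$R=R_*e^{-2px},\tag{8}$$

*and the dust density is given by*

$$\begin{aligned}8\pi e^{2px}\Sigma\,\varrho=G\Big\{&2b\,\mathrm{Re}\,c-2+2z\,\mathrm{Re}(c\bar t)-(1-z)\big(1+|c-iS/C|^2\big)\\&+(2z-1)(1-|t|^2)S^2/C^2\Big\}.\end{aligned}\tag{9}$$

*The form $\mathcal F$ is self-dual and satisfies*

$$d\mathcal F=ij\,k\wedge\mathrm{vol},\qquad j=\frac{C_0\,q'+i(1-2z)Sq}{C^2}.\tag{10}$$

*Thus the electric and magnetic currents are parallel to $k$, and are proportional to $\mathrm{Re}\,j$ and $\mathrm{Im}\,j$ respectively.*

All these fields are smooth, including (9) at the zeros of $q$. It is therefore enough to verify the equations away from those zeros and from the axis.

### A. Tetrad and spin coefficients

Put $\cos\theta=\tanh\xi$, $\zeta=(\xi-i\phi)/\sqrt2$ and $P=\cosh(\xi+iy_0)$. Then

$$h=\frac{2\,d\zeta\,d\bar\zeta}{|P|^2},\qquad y=\arg P,\qquad k=dv-iy_\zeta d\zeta+iy_{\bar\zeta}d\bar\zeta .$$

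Since $|P|^2(\ln P)_{\xi\xi}=e^{-2iy}$, the Gauss curvature of $h$ is $C$ and $\nabla_h^2y=-S$. Hence $dk=-S\,\mathrm{vol}$. Direct differentiation gives $2|\nabla y|_h^2=C-C_0$. The addition formulas give

$$1-|t|^2=\frac C\Sigma,\qquad \bar t-t=\frac{iS}\Sigma,\qquad \frac{\Sigma}{\cosh^2(x-w)}=C+iSt,\qquad B=\frac{q\sinh(x-\bar w)}{C\cosh(x-w)}.\tag{11}$$

Set $\Omega=e^{2(b-p)x}$, which corresponds to (8). Define

$$u=e^{2bx},\qquad dr=u\,dx,\qquad Y=e^{bx}\cosh(x-w),\qquad W=\frac G{2\Sigma}=\frac{uE}2 .$$

The Einstein-frame fields are

$$\tilde g=2k\,(dr+Hk)+|Y|^2h,\qquad H=-\frac u2+W,$$

$$\chi=\sqrt3(b-p)x,\qquad \chi_r^2=\frac{b^2-1}{u^2},\qquad U=\frac{1-b^2}{u}.$$

The vector $Z=\partial_{\bar\zeta}-iy_{\bar\zeta}\partial_v$ obeys $k(Z)=0$, $Zw=0$ and $[\bar Z,Z]=iS|P|^{-2}\partial_v$. We choose

$$D=\partial_r,\qquad\Delta=-\partial_v+H\partial_r,\qquad\delta=\frac{|P|}{\bar Y}Z .$$

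The commutators of these vectors yield $\kappa=\sigma=\epsilon=\tau=\pi=\lambda=0$ and

$$\rho=-\frac{b+t}u,\qquad\alpha=-\bar\beta=\frac{\partial_\zeta|P|}{2Y},\qquad\gamma=\frac{b+Et}2,\qquad\nu=-\bar\delta W,$$

$$\mu=s-H\rho=\tfrac12\big[\bar t-b+E(b+t)\big].$$

We shall use $uDt=1-t^2$ and $uDE=-(2b+t+\bar t)E$. We also use that $\delta$ annihilates every function of $x$ and $w$ that is holomorphic in $w$.

### B. Maxwell and scalar equations

The form (7) is a combination of $l\wedge n-m\wedge\bar m$ and $l\wedge m$, so it is self-dual. Its components are

$$\varphi_0=0,\qquad\varphi_1=-\frac q{2Y^2},\qquad\varphi_2=-\tfrac12\bar\delta B .$$

By (11) it can be rewritten as

$$\mathcal F=d(qt\,k)+iqC\,\mathrm{vol}+\eta\,dw\wedge k,\qquad\eta=\frac{iq'S}C+\frac q{C^2}.\tag{12}$$

We have $dw\wedge\mathrm{vol}=k\wedge\mathrm{vol}$ and $d\bar w\wedge dw\wedge k=i(C-C_0)\,k\wedge\mathrm{vol}$. Therefore

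$$d\mathcal F=\big[iq'C+S\eta+i(C-C_0)\eta_{\bar w}\big]\,k\wedge\mathrm{vol}.$$

Inserting $\eta_{\bar w}=-q'/C^2+2iqS/C^3$ gives (10).

For the scalar equation, $\Gamma=b-E(b+s)$, $DH=-b-Es$ and $\chi_{rr}=-2b\chi_r/u$. The left side of (4e) is then $2b\chi_r$, which equals $U_\chi$.

### C. Gravitational equations

NP(a) gives $\Phi_{00}=D\rho-\rho^2=(b^2-1)/u^2$. Since $\delta\rho=0$, NP(b), (c), (k) and (p) give $\Psi_0=\Psi_1=\Phi_{01}=\Phi_{02}=0$. This proves (4a).

NP(h), (f) and (l) reduce to

$$\Psi_2+2\Lambda=D\mu-\bar\rho\mu,\qquad\Psi_2-\Lambda+\Phi_{11}=D\gamma,$$

$$\Phi_{11}+\Lambda-\Psi_2=\frac C{2|Y|^2}-\mu\rho-\gamma(\rho-\bar\rho).$$

Evaluating the right sides, we find

$$\begin{aligned}2u(\Psi_2+2\Lambda)&=1-b^2+E\,(1-b^2-2bt-2t^2),\\2u(\Psi_2-\Lambda+\Phi_{11})&=E\,(1-2bt-2t^2-|t|^2),\\2u(\Phi_{11}+\Lambda-\Psi_2)&=1-b^2+E\,(b^2+2bt+2t^2-|t|^2).\end{aligned}$$

Now $E(1-|t|^2)=4u|\varphi_1|^2$. Adding the third line to the second, and then to the first, gives the two equations (4b). We also obtain

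$$\Psi_2=\frac E{3u}\,(1-b^2-3bt-3t^2).\tag{13}$$

Next add NP(i) and NP(m), and use $D\bar\delta=\bar\delta D+\rho\bar\delta$ and $\bar\delta\bar t=0$:

$$2\Phi_{21}=D\nu-\bar\delta\mu-(\rho-\bar\rho)\nu=\bar\delta\big[(\rho-\bar\rho)W-DW\big]=\bar\delta(\bar tE).$$

By (11), $4\varphi_2\bar\varphi_1=\bar\delta(B\bar q/\bar Y^2)=\bar\delta(\bar tE)$ as well. This proves (4c).

The last equation, (4d), determines $\varrho$. For a function $X(x,w,\bar w)$, the identities of Section III A give

$$2|Y|^2(\delta+2\beta)\bar\delta X=\mathcal DX:=-2iSX_w+2(C-C_0)X_{w\bar w}.$$

With $\mu=s-H\rho$, NP(n) becomes

$$\Phi_{22}-H^2\chi_r^2=-\frac{\mathcal DW}{2|Y|^2}-(H\rho)_v+s_v-s^2-HDs+2H\rho s+sDH .$$

On substituting $H=-u/2+W$, the terms without $W$ cancel and leave

$$2|Y|^2(\Phi_{22}-H^2\chi_r^2)=-\mathcal DW+(b+t)G_v-G\,(2-t^2+|t|^2).$$

Put $L=c+t-iS/C$. Then

$$W_w=LW,\qquad W_{w\bar w}=(|L|^2+C^{-2})W,\qquad B_w=LB,$$

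$$2CW=G(1-|t|^2),\qquad4|Y|^2|\varphi_2|^2=(C-C_0)|B_w|^2=(1-z)\,G\,|t|^2|L|^2 .$$

Consequently

$$\frac{8\pi e^{2px}\Sigma\varrho}G=(\bar t-t)L+2(b+t)\,\mathrm{Re}\,c-2+t^2-|t|^2-(1-z)\Big[|L|^2+\frac{1-|t|^2}{C^2}\Big].$$

Expanding $|L|^2$ and using $\bar t-t=i(1-|t|^2)S/C$ gives (9). Theorem 1 is proved. ∎

## IV. Singularity and physical parameters

**Causal structure.** Let $T=v-x$. Since $\Sigma=\sinh^2T+\cos^2y>0$, there is no ring singularity. The metric $h$ and the one-form $k-dv$ are smooth on $S^2$, so there is no conical defect or Misner string.

Write $\hat g$ for the bracket in (6). For a real function $X(x,w,\bar w)$,

$$\hat g^{-1}(dX,dX)=2X_vX_x+(1-E)X_x^2+\frac{2(C-C_0)}{\Sigma}|X_w|^2.\tag{14}$$

For $X=T$ this equals $-E-(\sinh^2T+\cos^2y_0)/\Sigma<0$. Thus $T$ is a time function, which we take to increase to the future.

Because $E\ge0$, every causal curve is also causal for $\hat g|_{E=0}$. In the coordinates $(T,x,\theta,\phi)$ that metric does not depend on $x$, so causal curves have bounded coordinate speed on bounded $T$-intervals. Hence the slices $T=\text{const}$ are Cauchy surfaces.

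**Singularity.** The ingoing rays $-\partial_x$ have affine parameter $e^{2px}$. By (8), they end at finite affine distance on a scalar curvature singularity at $x=-\infty$.

**Rotation and time dependence.** The rays are geodesic and shear-free. Their twist, $\mathrm{Im}\,\rho=S/(2|Y|^2)$, changes sign at the equator as in the Kerr metric. By (13), they form a double principal null direction on a dense set.

The invariants $R$, $|\nabla R|^2$ and $\Psi_2$ locally determine $x$, $E$ and $t$, and hence $w$. For $a\ne0$ a Killing vector must therefore preserve $x$, $v$ and $\theta$. Only $\partial_\phi$ remains, so the solution is not stationary.

**Angular momentum.** With $A=|Y|^2$, the Komar integral of $\partial_\phi$ for $\tilde g$ over a sphere of constant $v$ and $x$ is

$$J=\frac1{16\pi}\oint k_\phi\big[A_v-2HA_r+2AH_r+(C-C_0)H_v\big]\mathrm{vol}.$$

The bracket equals $-2G(b+2s)+(C-C_0)W_v$. Letting $x\to\infty$ gives

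$$J(v)=\frac{(b+2)\,a}{8\pi}\oint\frac{G\sin^2\theta}{1+a^2\cos^2\theta}\,\mathrm{vol},$$

which is finite, and nonzero for $a\neq0$.

**Charge.** By (12), the electric and magnetic charges are the real and imaginary parts of

$$\frac1{4\pi i}\oint\mathcal F=\frac1{4\pi}\oint\Big[qC+\tfrac12(C-C_0)\eta\Big]\mathrm{vol}.$$

If $q$ is real on the real axis, reflection in the equator conjugates the integrand, and the net magnetic charge vanishes at all times.

If instead $q$ is an imaginary constant, then $j$ is real and $dF=0$. The hole is then magnetic and the dust is purely electric, but its density is negative at the equator.

**Energy condition.** From now on take $q=q_0e^{cw}$ with real constants $q_0\ne0$ and $c>0$. If $a^2\le1/3$, then $z\ge C_0\ge1/2$ and the last term of (9) is nonnegative. Since $s>-1$, the braces in (9) are at least

$$2(b-1)c-2-(1-z)(c^2-2c+C_0^{-2}).$$

Hence $\varrho>0$ on the whole spacetime whenever

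$$a^2\le\tfrac13,\qquad2(b-1)c>2+(1-C_0)(c^2-2c+C_0^{-2}).\tag{15}$$

The matter tensor (2) then obeys the dominant energy condition.

## V. Three kinds of horizons

We consider the three surfaces studied in [3]: the timelike limit surface (TLS), the apparent horizon (AH) and the event horizon (EH). We keep $q=q_0e^{cw}$ and assume

$$0<c<\tfrac12(b+1).\tag{16}$$

All three are described by the value of $E$, for which

$$(\ln E)_v=2(c+s),\qquad(\ln E)_x=-2(b+s),\qquad(\ln E)_w=L.\tag{17}$$

As $T\to\infty$, the function $L$ stays bounded, while $1+s$ and $\Sigma^{-1}$ are uniformly $O(e^{-2T})$.

### A. Timelike limit surface

The condition $g_{vv}=0$ is $E=1$, that is,

$$e^{2bx}\big[\sinh^2(x-v)+\cos^2y\big]\cos2y=q_0^2e^{2cv}.$$

Since $(\ln E)_x<-2(b-1)$, there is exactly one root $x$ for each $(v,\theta)$. By (14), this surface also has an invariant meaning: the gradient of $R$ is null on it and timelike inside it.

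### B. Apparent horizon

Here we assume in addition that $p>1$, that is, $N<0$ or $N>1$. Put

$$E_{AH}=\frac{p+1}{p-1}.$$

*For every small $\varepsilon>0$, each sufficiently late slice $T=\mathrm{const}$ contains a smooth closed marginally outer trapped surface of the metric (6) in the shell $|E-E_{AH}|<\varepsilon$.*

On such a slice, $\ln E$ is linear in $x$ with slope $2(c-b)<0$. The level sets of $E$ are therefore smooth spheres, and $E$ decreases outwards.

Consider any sequence of points with $T\to\infty$ and $E\to E_1<\infty$. Shift $v$ and $x$ to vanish at these points, magnify normal coordinates of $h$ by $e^T/2$, and remove a constant factor from the metric. The metrics then converge smoothly on compact sets to

$$e^{2px}\Big[2\,dv\,dx-(1-E)\,dv^2+e^{2(v-x)}(dX_1^2+dX_2^2)\Big],\qquad E=E_1e^{2(c-1)v-2(b-1)x}.$$

The spheres through the chosen points converge to the plane $v=x=0$. Its outgoing and ingoing null normals are $\partial_v+\frac12(1-E_1)\partial_x$ and $-\partial_x$. Its area element is $e^{2v+2(p-1)x}$, so the two expansions are

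$$\Theta_+=(p-1)(E_{AH}-E_1),\qquad\Theta_-=-2(p-1).$$

The sequence was arbitrary. On all late slices, therefore, the sphere $E=E_{AH}+\varepsilon$ is trapped and the sphere $E=E_{AH}-\varepsilon$ has $\Theta_+>0$.

We now use the theorem of Andersson and Metzger [16]. A compact region of a spacelike slice, with $\Theta_+<0$ on its inner boundary and $\Theta_+>0$ on its outer boundary, contains a smooth closed marginally outer trapped surface homologous to the inner boundary. This proves the claim.

### C. Event horizon

The background $E=0$ has future null infinity at $T\to\infty$ with finite retarded time $v-2x$. Accordingly, we say that a future-inextendible causal curve *escapes* if $v-2x$ is bounded above on it. The BH is the set of points from which no curve escapes, and the EH is its boundary. Put

$$E_{EH}=\frac{b+1-2c}{b-1}>0 .$$

*For every small $\varepsilon>0$ and all sufficiently large $T$, points with $E>E_{EH}+\varepsilon$ lie in the BH, and points with $E<E_{EH}-\varepsilon$ lie outside it.*

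On an escaping curve $T\to\infty$, and (16) gives

$$\ln E=(4c-2b-2)T+2(b-c)(v-2x)+O(1)\to-\infty .$$

On the other hand, (14) and (17) give

$$\hat g^{-1}(d\ln E,d\ln E)=-4(b+s)^2\big[E-E_{EH}+O(e^{-2T})\big],$$

with an error term independent of $E$. So the gradient of $E$ is timelike where $E>E_{EH}+\varepsilon$ and $T$ is large. Since $E$ increases along the future-directed rays $-\partial_x$, it increases along every future causal curve in this region. No such curve can escape.

Now start from $E<E_{EH}-\varepsilon$ and follow the null vector $\partial_v+\frac12(1-E)\partial_x$. Along it,

$$\frac{dT}{dv}=\frac{1+E}2,\qquad\frac{d(v-2x)}{dv}=E,\qquad\frac{d\ln E}{dv}=(b+s)\big[E-E_{EH}+O(e^{-2T})\big].$$

For large initial $T$, $E$ decays exponentially. Then $v-2x$ stays bounded and the curve escapes. This proves the claim.

### D. Examples

For $c>1$ and $p>1$ we have $E_{EH}<1<E_{AH}$. The three surfaces are then distinct at late times, with the EH outermost. The following choices satisfy both (15) and (16).

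| $N$ | $p$ | $b$ | $c$ | rotation | $E_{EH}$ | $E_{AH}$ |
|---|---|---|---|---|---|---|
| $4/3$ | $3$ | $2$ | $5/4$ | $a^2\le1/5$ | $1/2$ | $2$ |
| $-1/3$ | $3$ | $7$ | $2$ | $a^2\le1/3$ | $2/3$ | $2$ |

More generally, (15) and (16) are compatible for small $a$ whenever $b>\sqrt3$. This includes every admissible $N<0$. For those $N$ the no-ghost and no-tachyon conditions quoted in [3], namely $1+f'>0$ and $f''>0$, hold everywhere.

## VI. Conclusion

Equations (6) and (7) give a radiating, rotating and charged BH in which the scalar degree of freedom of $f(R)$ gravity is active. In contrast with [3], the curvature is not constant, the matter is exactly a Maxwell field plus charged null dust, and the dust density can be positive everywhere. The horizons are located using closed trapped surfaces and causal curves, with no expansion in the luminosity.

The solution is a new branch and does not contain the Kerr–Newman metric. It is not asymptotically flat or (anti-)de Sitter, and one function controls both its gravitational and its electromagnetic strength. In the rotating examples with positive density, the dust carries magnetic charge locally, although the net magnetic charge is zero.

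The appendix shows that, among shear-free algebraically special metrics, some restriction on $f$ is unavoidable. An explicit list of the exceptional theories remains to be found.

## Appendix: Constant curvature in generic $f(R)$ gravity

Consider any smooth solution of (1) and (2) with $\Omega>0$ and $\mathcal L''\ne0$, with an aligned Maxwell field and currents along $k$. Assume that $k$ is a geodesic, shear-free, twisting and repeated principal null direction:

$$\kappa=\sigma=\Psi_0=\Psi_1=\varphi_0=0,\qquad\mathrm{Im}\,\rho\ne0 .$$

These conditions are conformally invariant. Away from the equator they hold for the rotating Kerr–Newman–(anti-)de Sitter metrics and for (6) with $a\neq0$. No symmetry or Kerr–Schild form is assumed.

**Theorem 2.** *There is a nonzero polynomial $\mathcal P$, independent of $f$, with the following property. Suppose that $\mathcal P(U,U',\dots,U^{(16)})$ does not vanish identically on any interval of $\chi$. Then near each point of an open dense set, one of the following holds:*

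1. *$R$ is constant.*
2. *There is no Coulomb field: $\Psi_2=\varphi_1=0$.*
3. *The metric has the Taub–NUT form $\tilde g=2l(dr+Hl)+A(r)h$, with $R=R(r)$ and $dl=\pm2\,\mathrm{vol}_h$ for a metric $h$ on a surface.*

*Proof.* We work in the Einstein frame, where $d\chi\ne0$. By (3),

$$\Phi_{00}=(D\chi)^2,\qquad\Phi_{01}=D\chi\,\delta\chi,\qquad\Phi_{02}=(\delta\chi)^2.$$

Two of the Bianchi identities [6, Eq. (7.32)] reduce to

$$D\Phi_{01}-\delta\Phi_{00}=(\bar\pi-2\bar\alpha-2\beta)\Phi_{00}+2(\epsilon+\bar\rho)\Phi_{01},\tag{A1}$$

$$D\Phi_{02}-\delta\Phi_{01}=(2\epsilon-2\bar\epsilon+\bar\rho)\Phi_{02}+2(\bar\pi-\beta)\Phi_{01}-\bar\lambda\Phi_{00}.\tag{A2}$$

*Step 1: $D\chi\neq0$ on a dense set.* Suppose that $D\chi=0$ on an open set. The commutator $[\delta,D]$ gives $D\delta\chi=(\bar\rho+\epsilon-\bar\epsilon)\delta\chi$. Then (A2) gives $\bar\rho(\delta\chi)^2=0$, so $\delta\chi=0$. Since the rays twist, $[\bar\delta,\delta]\chi=0$ forces $\Delta\chi=0$, contradicting $d\chi\neq0$.

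*Step 2: $\chi$ is a function of an affine parameter.* By a null rotation about $l$, a rescaling and a spin, arrange that $\delta\chi=0$, $D\chi=1$ and $\epsilon$ is real. The commutator $[\delta,D]$ gives $\bar\pi=\bar\alpha+\beta$. Together with (A1) and (A2), this yields

$$\pi=\bar\alpha+\beta=\lambda=0 .$$

NP(d) and NP(e) become $D\alpha-\bar\delta\epsilon=\rho\alpha$ and $D\beta-\delta\epsilon=\bar\rho\beta$. Adding the conjugate of the first to the second gives $\delta\epsilon=0$.

Because of the twist, $\delta$, $\bar\delta$ and $[\bar\delta,\delta]$ span the tangent spaces of the level sets of $\chi$. Hence $\epsilon=\epsilon(\chi)$ locally. Rescaling $l$ by a function of $\chi$ makes $\epsilon=0$. We then have $l=\partial_r$, $\chi=\chi(r)$ and $\delta r=0$, so (4) applies.

*Step 3: equations along a ray.* The commutators acting on $r$ show that $\gamma+\bar\gamma=-DH$ and that $\bar\rho H-\mu$ is real, hence equal to $\Gamma$. NP(a), the radial Maxwell equation, NP(h) and the Bianchi identity for $D\Psi_2$ give

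$$D\rho=\rho^2+\chi_r^2,\qquad D|\varphi_1|^2=2(\rho+\bar\rho)|\varphi_1|^2,\tag{A3}$$

$$\Psi_2=\bar\rho\,(DH+\Gamma)-D\Gamma+H\chi_r^2-2\Lambda,\tag{A4}$$

$$D(\Psi_2+2\Lambda)=3\rho\Psi_2+4\rho|\varphi_1|^2+(\Gamma-2DH)\chi_r^2-2H\chi_r\chi_{rr}.\tag{A5}$$

Here $3\Lambda=U-\frac12H\chi_r^2$ by (4b). Since $\mathrm{Im}\,\rho\ne0$, the complex equation (A4) determines both $DH$ and $D\Gamma$.

*Step 4: $H$ depends only on $r$.* Otherwise there are two rays on which $H$ takes different values throughout some interval of $r$. The functions $\chi$ and $U$ are the same on both rays. The two copies of (4e) can therefore be solved for $\chi_{rr}$ and $U_\chi$.

With (A3)–(A5), this gives a closed autonomous system for sixteen real quantities. They are $\chi_r$, $U$, and the seven real components of $(\rho,\Psi_2,H,\Gamma,|\varphi_1|^2)$ on each ray. The right side of the system is rational and does not involve $f$.

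Applying $d/d\chi=\chi_r^{-1}D$ repeatedly expresses $U,U',\dots,U^{(16)}$ as seventeen fixed rational functions of sixteen variables. They satisfy a nonzero polynomial relation, which we take as $\mathcal P$. It vanishes on an interval of $\chi$, contrary to the hypothesis.

*Step 5: the remaining alternatives.* Now $H=H(r)$, and (4e) gives $\Gamma=\Gamma(r)$. Below, the $X_i$ denote real functions of $r$ alone. Equation (A4) reads $\Psi_2=X_1\bar\rho+X_0$. Substituting this in (A5) gives

$$X_1\bar\rho^2+X_1'\bar\rho-3X_1|\rho|^2-(3X_0+4|\varphi_1|^2)\rho=X_2 .$$

With $\rho=\vartheta+i\omega$, its imaginary and real parts yield

$$3X_0+4|\varphi_1|^2=-2X_1\vartheta-X_1',\qquad2X_1'\vartheta-4X_1\omega^2=X_2.\tag{A6}$$

Suppose first that $\vartheta$ and $r$ are functionally independent. Where $X_1\ne0$, (A6) gives $\omega^2=X_3\vartheta+X_4$. Differentiate this using $D\omega^2=4\vartheta\omega^2$ and $D\vartheta=\vartheta^2-\omega^2+\chi_r^2$. The coefficient of $\vartheta^2$ gives $X_3=0$, and that of $\vartheta$ then gives $X_4=0$. This contradicts $\omega\ne0$.

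Hence $X_1=0$, and $|\varphi_1|^2=-3X_0/4$ depends only on $r$. By (A3) it must vanish. Then $\Psi_2=0$ too, which is alternative 2.

Suppose instead that $\vartheta=\vartheta(r)$ on an open set. Then (A3) gives $\rho=\rho(r)$, and NP(k) gives $\tau=0$. The commutators now show that $D$ and $\Delta$ span an integrable distribution and preserve the conformal structure of its two-dimensional quotient. They also show that $dl=\pm2i\omega\,m\wedge\bar m$.

The area form of $h=2|\omega|\,m\bar m$ is thus $\pm\frac12dl$, which is closed. So $h$ descends to the quotient, and alternative 3 holds with $A=1/|\omega|$. ∎

At a fixed $R\ne0$, the map from $(\mathcal L,\dots,\mathcal L^{(16)})$ to $(U,\dots,U^{(16)})$ is rational and locally invertible, by the Legendre transformation. The hypothesis of Theorem 2 therefore holds, for example, for almost every polynomial $f$ of any given degree at least 16. We have not computed $\mathcal P$, so the theorem does not decide a specified model. The power laws (5) are among the exceptions, since $H$ differs from ray to ray in the solution (6).
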